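\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[bf,compact,small]{titlesec}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A positivity proof for the zero set of the Zak transform of B-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hasannasab and Lemvig that determines the zeros of the Zak transform $Z_\lambda B_n$ of the B-splines for $\lambda\ge1$. One induction, starting from the box function, shows that two cosine sums are positive on an interval, and this settles all orders, scales and frequencies together. We also give short proofs of the accompanying results: the monotonicity of the argument, the zero set for the hat spline at every scale, and the frame property under integer oversampling.
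\end{abstract}

\section{Introduction}
\label{sec:intro}

For $\lambda>0$ and a bounded, compactly supported function $f$ on $\R$, the Zak transform is the locally finite sum
\begin{equation}
\label{eq:zak}
Z_\lambda f(x,\nu)=\sqrt\lambda\sum_{k\in\Z}f(\lambda(x-k))\,\e^{2\pi ik\nu}.
\end{equation}
Its modulus has period one in each variable. A continuous Zak transform cannot be free of zeros \cite{Janssen,Groechenig}, so one zero per unit square is the least possible. This minimum is attained by continuous totally positive functions, and by exponential B-splines whose knot spacing equals $\lambda$ \cite{KS,Kloos,VU}.

We consider the centered B-splines $B_n$, the $n$-fold convolution powers of $B_1=\chi_{(-1/2,1/2)}$. The scale $\lambda=1$ belongs to Schoenberg's theory of exponential Euler splines \cite{Schoenberg73}, and Jetter, Riemenschneider and Sivakumar \cite{JRS} showed that $(1/2,1/2)$ is then the only zero in $[0,1)^2$. For $\lambda<1$, Lemvig and Nielsen \cite{LN} found whole segments of zeros. Hasannasab and Lemvig \cite[Corollary~5.1]{HL} recently settled the range $\lambda\ge1$. Their main theorem says that, for $n\ge2$, the zero set of $Z_\lambda B_n$ in $[0,1)^2$ is
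\begin{equation}
\label{eq:main}
\bigl\{(\tfrac12,\tfrac12)\bigr\}\quad\text{if }1\le\lambda<n,
\qquad\qquad
\bigl[\tfrac n{2\lambda},1-\tfrac n{2\lambda}\bigr]\times[0,1)\quad\text{if }\lambda\ge n.
\end{equation}
They also found the zeros of $Z_\lambda B_2$ for $\lambda<1$, as did Stangl and Frederick \cite{SF} for $\lambda\le2/3$.

The proof of \eqref{eq:main} in \cite{HL} has several parts. For $1<\lambda<n$ and $0<\nu<1/2$, an induction from the order $\lfloor\lambda\rfloor+1$ constructs a continuous branch of the argument of $Z_\lambda B_n(\cdot,\nu)$, controls its increment over a period, and shows by differentiation that it is monotone. A second induction treats $\nu=1/2$. The cases $\nu=0$ and $\lambda\ge n$ are handled separately, and $\lambda=1$ is quoted from \cite{JRS}.

The purpose of this note is to replace all of these parts by one real, linear induction from $n=1$. Its outcome is that the \emph{real part} of $Z_\lambda B_n(x,\nu)$ is positive for $|x|<\min\{1/2,n/(2\lambda)\}$, whatever the value of $\nu$. The proof uses only the definition of $B_n$ and the addition formula for the cosine. Two of its ingredients are known. Raising the order by a moving average is used in \cite{HL} and, for $\lambda=1$, in \cite{Schoenberg83}. Folding the averaging interval about $x=1/2$ is used in \cite[Proposition~4.3]{HL} on the line $\nu=1/2$, where the folded part cancels. Our observation is that folding works at every frequency: the folded part is $2\cos\pi\nu$ times an integral of a companion sum over the half-integers, and the two sums keep each other nonnegative.

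The zeros matter for the Gabor systems
\[
\mathcal G(B_n,a,b)=\{\e^{2\pi ibk\,\cdot}B_n(\cdot-am)\}_{k,m\in\Z}.
\]
Let $n\ge2$ and $ab=1/q$ with $q$ a positive integer. By the criterion of Zibulski and Zeevi \cite{ZZ} and the continuity of $Z_{1/b}B_n$, this system is a frame for $L^2(\R)$ exactly when
\begin{equation}
\label{eq:ZZ}
\sum_{\ell=0}^{q-1}\bigl|Z_{1/b}B_n(x+\ell/q,\nu)\bigr|^2>0\qquad\text{for all }(x,\nu)\in\R^2.
\end{equation}
This is the only result we take from the literature, and it is needed only for the application to frames.

Section~\ref{sec:prelim} introduces the two cosine sums, and Section~\ref{sec:main} proves \eqref{eq:main}. The remaining sections are not needed for that proof and recover the accompanying theorems of \cite{HL}. Section~\ref{sec:lines} treats the monotonicity of the argument, Section~\ref{sec:hat} the hat spline, and Section~\ref{sec:frames} the frame property.

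\section{Preliminaries}
\label{sec:prelim}

The function $B_n$ is even, positive on $(-n/2,n/2)$, zero elsewhere, and continuous for $n\ge2$. Our choice of an open interval in $B_1$ has no effect on the higher orders. We write $R(x)=\lfloor x+\frac12\rfloor$ and $F(x)=x-R(x)$, and throughout we put
\[
h=\frac1{2\lambda}.
\]

\subsection{Raising the order}

Let $w_n(x)=\sum_k c_kB_n(\lambda(x-k))$, where $k$ runs through $\Z$ or $\Z+\frac12$ and the coefficients do not depend on $n$. Applying $B_{n+1}=B_n*B_1$ to each term gives
\begin{equation}
\label{eq:average}
w_{n+1}(x)=\lambda\int_{x-h}^{x+h}w_n(y)\,dy.
\end{equation}

\subsection{Two cosine sums}

For fixed $\nu$, define the even functions
\[
u_n(x)=\sum_{k\in\Z}B_n(\lambda(x-k))\cos2\pi k\nu,
\qquad
v_n(x)=\sum_{k\in\Z+\frac12}B_n(\lambda(x-k))\cos2\pi k\nu.
\]
They are related to the Zak transform by
\begin{equation}
\label{eq:link}
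\Re Z_\lambda B_n(x,\nu)=\sqrt\lambda\,u_n(x),
\qquad
Z_\lambda B_n(\tfrac12,\nu)=\sqrt\lambda\,\e^{\pi i\nu}v_n(0).
\end{equation}
For the second identity, shift the index in \eqref{eq:zak} by $1/2$; the sine terms then cancel in pairs. They are related to each other by
\begin{equation}
\label{eq:fold}
\begin{aligned}
u_n(\tfrac12+t)+u_n(\tfrac12-t)&=2\cos(\pi\nu)\,v_n(t),\\
v_n(\tfrac12+t)+v_n(\tfrac12-t)&=2\cos(\pi\nu)\,u_n(t).
\end{aligned}
\end{equation}
Indeed, by evenness we may replace $\frac12-t$ with $t-\frac12$. The coefficient of $B_n(\lambda(t-k))$ on either left-hand side is then
$\cos2\pi(k+\frac12)\nu+\cos2\pi(k-\frac12)\nu=2\cos(\pi\nu)\cos2\pi k\nu$.

\section{The zeros of $Z_\lambda B_n$ for $\lambda\ge1$}
\label{sec:main}

The hypothesis $\lambda\ge1$ means that $h\le1/2$. An averaging interval centered in $[0,1/2)$ can therefore leave $[-1/2,1/2]$ only on the right, and by less than $1/2$. We use \eqref{eq:fold} to fold the excess back.

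\begin{lemma}
\label{lem:positive}
Let $\lambda\ge1$, $|\nu|\le1/2$ and $n\ge1$. For $|x|<1/2$ we have $u_n(x)\ge0$ and $v_n(x)\ge0$, and moreover
\begin{enumerate}[label=(\roman*)]
\item $u_n(x)>0$ if $|x|<nh$;
\item $v_n(x)>0$ if $|x|>\frac12-nh$ and $|\nu|<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=\cos\pi\nu\ge0$.

\emph{Base case.} On $(-\frac12,\frac12)$, the function $u_1$ is the indicator of $\{|x|<h\}$, and $v_1$ is $c$ times the indicator of $\{|x|>\frac12-h\}$.

\emph{Induction step.} By evenness, let $0\le x<\frac12$. Set
\[
r=\min\{x+h,\,1-x-h\},\qquad s=\max\{x+h-\tfrac12,\,0\}.
\]
Then $-\frac12\le x-h<r\le\frac12$ and $0\le s<\frac12$. The interval $[r,x+h]$ is a single point if $s=0$, and equals $[\frac12-s,\frac12+s]$ otherwise. Splitting the integral \eqref{eq:average} at $r$ and using \eqref{eq:fold}, we get
\begin{equation}
\label{eq:recursion}
\begin{aligned}
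u_{n+1}(x)&=\lambda\int_{x-h}^{r}u_n(y)\,dy+2\lambda c\int_0^s v_n(t)\,dt,\\
v_{n+1}(x)&=\lambda\int_{x-h}^{r}v_n(y)\,dy+2\lambda c\int_0^s u_n(t)\,dt.
\end{aligned}
\end{equation}
All four integrals are nonnegative by the induction hypothesis.

If $x<(n+1)h$, then $-nh\le x-h<nh$. Hence $u_n>0$ just to the right of $x-h$, which gives (i). If $x>\frac12-(n+1)h$, then $r>\frac12-nh$, because $x+h>\frac12-nh$ and $1-x-h>\frac12-h$. Hence, for $|\nu|<\frac12$, we have $v_n>0$ just to the left of $r$, which gives (ii).
\end{proof}

We can now read off \eqref{eq:main}, which we state on the centered unit square.

\begin{theorem}
\label{thm:main}
Let $n\ge2$, $\lambda\ge1$ and $(x,\nu)\in(-\frac12,\frac12]^2$. Then
\[
Z_\lambda B_n(x,\nu)=0
\quad\Longleftrightarrow\quad
|x|\ge\frac n{2\lambda}\quad\text{or}\quad(x,\nu)=(\tfrac12,\tfrac12).
\]
\end{theorem}

\begin{proof}
If $|x|\ge nh$, every term of \eqref{eq:zak} is zero. Suppose that $|x|<nh$, and use \eqref{eq:link}. If $|x|<\frac12$, then $u_n(x)>0$ by Lemma~\ref{lem:positive}(i). If $x=\frac12$ and $|\nu|<\frac12$, then $\frac12-nh<0$, so $v_n(0)>0$ by Lemma~\ref{lem:positive}(ii). If $x=\nu=\frac12$, then $v_n(0)=0$, since $\cos\pi k=0$ for $k\in\Z+\frac12$.
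\end{proof}

\begin{remark}
The recursion \eqref{eq:recursion} also shows that, for $\lambda\ge1$ and $|x|<1/2$, both $u_n(x)$ and $v_n(x)$ are polynomials in $\cos\pi\nu$ with nonnegative coefficients. In particular, $\Re Z_\lambda B_n(x,\nu)$ and $|Z_\lambda B_n(\frac12,\nu)|$ are nonincreasing in $\nu\in[0,\frac12]$. For $\lambda=1$ and odd $n$, the statement about $v_n(0)$ is the $\gamma$-positivity of the Eulerian polynomials \cite{FS}.
\end{remark}

\section{The argument of $Z_\lambda B_n$ along horizontal lines}
\label{sec:lines}

Besides nonvanishing, \cite[Theorem~3.2]{HL} asserts that the argument is monotone along horizontal lines. We did not need this fact, but it too has a short proof. Fix $\lambda\ge1$ and $0<\nu<1/2$, and put
\[
z=\e^{2\pi i\nu},\qquad
f_n(x)=\lambda^{-1/2}Z_\lambda B_n(x,\nu),\qquad
D_n(x,y)=\Im\bigl(\overline{f_n(x)}f_n(y)\bigr).
\]
Note that $\Im z>0$ and $f_n(x+1)=zf_n(x)$. The next lemma is a two-point version of the inequality $\Im(\overline{f_n}f_n')\ge0$ of \cite{HL}. In this form the induction can start at $n=1$ and needs neither nonvanishing nor a branch of the argument. The cancellation on a diagonal square is a familiar device in total positivity; compare the composition formula in \cite{Karlin}.

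\begin{lemma}
\label{lem:det}
If $n\ge1$ and $x\le y\le x+1$, then $D_n(x,y)\ge0$.
\end{lemma}

\begin{proof}
The value $f_1(x)$ is $0$ or $z^{R(x)}$, so $D_1(x,y)$ is $0$ or $\Im z$. For the induction step, let $I=(x-h,x+h)$ and $J=(y-h,y+h)$. By \eqref{eq:average},
\[
D_{n+1}(x,y)=\lambda^2\iint_{I\times J}D_n(s,t)\,ds\,dt.
\]
The intervals $K=I\cap J$ and $L=I\cap(J-1)$ are disjoint, as $2h\le1$. Since $y-1\le x\le y$, a point $(s,t)\in I\times J$ with $t<s$ lies in $K\times K$, and one with $t>s+1$ lies in $L\times(L+1)$. The integrand is thus nonnegative outside these two disjoint squares. The squares themselves contribute
\[
\Im\Bigl(\Bigl|\int_Kf_n\Bigr|^2\Bigr)=0
\qquad\text{and}\qquad
\Bigl|\int_Lf_n\Bigr|^2\Im z\ge0.\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:argument}
Let $1\le\lambda<n$ and $0<\nu<1/2$. Then $f_n$ has no zeros, and every continuous branch $\theta$ of its argument is nondecreasing and satisfies $\theta(x+1)=\theta(x)+2\pi\nu$.
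\end{corollary}

\begin{proof}
There are no zeros by Theorem~\ref{thm:main}. On $[x,x+1]$, the continuous function $y\mapsto\theta(y)-\theta(x)$ starts at $0$ and has nonnegative sine by Lemma~\ref{lem:det}. It therefore stays in $[0,\pi]$. Its value at $x+1$ is congruent to $2\pi\nu$ modulo $2\pi$, and so equals $2\pi\nu$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:det} alone also yields the nonvanishing in Corollary~\ref{cor:argument}. Suppose that $f_{n+1}(x)=0$. For $p\in I$, put $A=\int_{x-h}^pf_n=-\int_p^{x+h}f_n$. Integrating $D_n(t,s+1)\ge0$ over $x-h<s<p<t<x+h$ gives $-|A|^2\Im z\ge0$. Thus $A=0$ for every $p$, and $f_n=0$ almost everywhere on $I$. Since $f_1=1$ on $(-h,h)$, induction shows that $f_n$ has no zeros in $(-nh,nh)$. For $\lambda<n$ this interval contains $[-\frac12,\frac12]$.
\end{remark}

\section{The zero set of $Z_\lambda B_2$}
\label{sec:hat}

For the hat spline we allow every scale $\lambda=1/b$. The proofs in \cite[Theorem~5.2]{HL} and \cite{SF} sum the Zak series on each range of $x$ and solve for the zeros. We use instead that the series is piecewise affine in the pair $(x,b)$, so that it suffices to evaluate it at the vertices of a triangulation. The case $x=0$ of \eqref{eq:outer} below appears in \cite{HL}.

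\begin{theorem}
\label{thm:hat}
Let $b>0$, $R=R(b)$, $F=F(b)$ and $(x,\nu)\in[0,1)^2$. Then $Z_{1/b}B_2(x,\nu)=0$ exactly in the following cases:
\begin{enumerate}[label=(\roman*)]
\item $\nu=0$ and $b\le x\le1-b$;
\item $\nu\ne0$, $R\nu\in\Z$ and $|F|\le x\le1-|F|$;
\item $R\nu\notin\Z$, $x=\frac12$ and $\cot(\pi\nu)+2F\cot(\pi R\nu)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $\nu=0$ all terms of the series are nonnegative, which gives (i). Let $\varphi=\pi\nu\in(0,\pi)$ and $z=\e^{2i\varphi}$. Then $b^{3/2}Z_{1/b}B_2(x,\nu)$ equals
\[
H(x,b)=\sum_{k\in\Z}(b-|x-k|)_+\,z^k.
\]
Since $H(1-x,b)=z\overline{H(x,b)}$, it suffices to find the zeros with $0\le x\le\frac12$.

Cut each square $[0,1]\times[M,M+1]$, $M=0,1,\dots$, along its diagonals. On each of the four closed triangles, neither $x-k$ nor $b-|x-k|$ changes sign, so $H$ is affine there. With $S_M=\sin(M\varphi)/\sin\varphi$, the values at the vertices are
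\[
H(0,M)=\sum_{j=0}^{M-1}z^{-j}\sum_{l=0}^{M-1}z^l=S_M^2,
\qquad
H(\tfrac12,M+\tfrac12)=\sum_{j=0}^{M-1}z^{-j}\sum_{l=0}^{M}z^l=\e^{i\varphi}S_MS_{M+1},
\]
as one sees by counting the pairs with $l-j=k$, and $H(1,M)=zS_M^2$.

Put $d=|F|$. Let $N=R+1$ if $F\ge0$ and $N=R-1$ otherwise, so that $b=(1-d)R+dN$. As $\nu\notin\Z$, the numbers $S_R$ and $S_N$ are not both zero.

\emph{Case 1: $0\le x<d$.} Interpolating between $(0,R)$, $(0,N)$ and $(\frac12,\frac{R+N}2)$ gives
\begin{equation}
\label{eq:outer}
H(x,b)=(1-d-x)S_R^2+(d-x)S_N^2+2x\,\e^{i\varphi}S_RS_N.
\end{equation}
The first two terms have a positive sum, and the third is either zero or not real. Hence $H(x,b)\ne0$.

\emph{Case 2: $d\le x\le\frac12$.} Interpolating between $(0,R)$, $(1,R)$ and $(\frac12,\frac{R+N}2)$ gives
\begin{align*}
H(x,b)&=(1-d-x)S_R^2+(x-d)zS_R^2+2d\,\e^{i\varphi}S_RS_N\\
&=\e^{i\varphi}S_R\bigl[\sin(R\varphi)\cot\varphi+2F\cos(R\varphi)+i(2x-1)\sin(R\varphi)\bigr],
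\end{align*}
where we used $dS_N=dS_R\cos\varphi+F\cos(R\varphi)$. The factor $S_R$ vanishes exactly when $R\nu\in\Z$, which gives (ii). Otherwise the real and imaginary parts of the bracket give (iii).
\end{proof}

\section{Gabor frames with integer oversampling}
\label{sec:frames}

The frame results \cite[Theorems~7.1 and~7.2]{HL} follow from the zero sets in the same way as in \cite{HL,SF}. We include the deduction for completeness.

\begin{corollary}
Let $a,b>0$ satisfy $ab=1/q$ for an integer $q\ge2$.
\begin{enumerate}[label=(\roman*)]
\item For $n\ge2$ and $b\le1$, the system $\mathcal G(B_n,a,b)$ is a frame exactly when $a<n$.
\item The system $\mathcal G(B_2,a,b)$ is a frame exactly when $R(b)=1$ or $|F(b)|>1/(2q)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:ZZ}, the frame property fails exactly when the zeros on some horizontal line contain a coset of $q^{-1}\Z$. A single zero modulo $1$ is never enough. The set $E_\delta=\{x:\dist(x,\Z)\ge\delta\}$ contains such a coset exactly when $\delta\le1/(2q)$.

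For (i), apply Theorem~\ref{thm:main}. If $nb>1$, there is one zero per unit square, and $a=1/(qb)<n$. If $nb\le1$, the zero set on every line is $E_{nb/2}$, and $nb/2>1/(2q)$ is equivalent to $a<n$.

For (ii), apply Theorem~\ref{thm:hat}. If $R(b)=1$, each line has at most one zero modulo $1$. If $R(b)\ne1$, then $R(b)\nu\in\Z$ for some $\nu\in(0,1)$, and the zero set on that line is $E_{|F(b)|}$. Every other line has either the same zero set or at most one zero modulo $1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FS}
D.~Foata and M.-P. Sch\"utzenberger.
\emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}.
Lecture Notes in Mathematics 138, Springer, 1970.

\bibitem{Groechenig}
K.~Gr\"ochenig.
\emph{Foundations of Time-Frequency Analysis}.
Birkh\"auser, 2001.

\bibitem{HL}
M.~Hasannasab and J.~Lemvig.
The zero set of the Zak transform of B-splines with applications to Gabor frames.
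arXiv:2609.13116, 2026.

\bibitem{Janssen}
A.~J. E.~M. Janssen.
The Zak transform: a signal transform for sampled time-continuous signals.
\emph{Philips J. Res.}, 43:23--69, 1988.

\bibitem{JRS}
K.~Jetter, S.~D. Riemenschneider, and N.~Sivakumar.
Schoenberg's exponential Euler spline curves.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 118:21--33, 1991.

\bibitem{Karlin}
S.~Karlin.
\emph{Total Positivity, Vol.~I}.
Stanford University Press, 1968.

\bibitem{Kloos}
T.~Kloos.
Zeros of the Zak transform of totally positive functions.
\emph{J. Fourier Anal. Appl.}, 21:1130--1145, 2015.

\bibitem{KS}
T.~Kloos and J.~St\"ockler.
Zak transforms and Gabor frames of totally positive functions and exponential B-splines.
\emph{J. Approx. Theory}, 184:209--237, 2014.

\bibitem{LN}
J.~Lemvig and K.~H. Nielsen.
Counterexamples to the B-spline conjecture for Gabor frames.
\emph{J. Fourier Anal. Appl.}, 22:1440--1451, 2016.

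\bibitem{Schoenberg73}
I.~J. Schoenberg.
\emph{Cardinal Spline Interpolation}.
SIAM, 1973.

\bibitem{Schoenberg83}
I.~J. Schoenberg.
A new approach to Euler splines.
\emph{J. Approx. Theory}, 39:324--337, 1983.

\bibitem{SF}
A.~Stangl and C.~Frederick.
The frameset of the second-order B-spline along $ab=1/q$.
arXiv:2609.00481, 2026.

\bibitem{VU}
O.~L. Vinogradov and A.~Yu. Ulitskaya.
Zeros of the Zak transform of averaged totally positive functions.
\emph{J. Approx. Theory}, 222:55--63, 2017.

\bibitem{ZZ}
M.~Zibulski and Y.~Y. Zeevi.
Analysis of multiwindow Gabor-type schemes by frame methods.
\emph{Appl. Comput. Harmon. Anal.}, 4:188--221, 1997.

\end{thebibliography}

\end{document}
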